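\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\by}{\mathbf y}
\newcommand{\T}{\mathsf T}

\begin{document}

\title[Fast Lyapunov spectra for best approximations]
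{On fast Lyapunov spectra for best Diophantine approximations in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the multifractal analysis of the denominators $q_k(A)$ of the best
approximations to a real $m\times n$ matrix $A$, with respect to arbitrary norms.
For $m+n\ge3$, no analogue of the Gauss map is known to generate these denominators.
We show that they nevertheless obey two-sided cylinder estimates, like those of an
interval map with countably many full branches. We also show that every sequence with
$Q_{k+1}/Q_k\to\infty$ is asymptotic to $q_k(A)$ on a set of Hausdorff dimension
\[
m(n-1)+\frac{m^2}{m+n\beta},\qquad
\beta=\limsup_{k\to\infty}\frac{\log Q_{k+1}}{\log Q_k}.
\]
This determines the fast, upper fast and lower fast Lyapunov spectra, and extends the
theorems of Good and {\L}uczak, in every dimension. Moreover, the Lyapunov spectrum is
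continuous at infinity, where it equals the dimension of the singular matrices, and we
find the exact rate at which it approaches this value.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Backgrounds}
Let $G$ be the Gauss map, and let $q_k(x)$ be the denominator of the $k$th convergent
of an irrational number $x$. The derivative $|(G^k)'(x)|$ is comparable to $q_k(x)^2$,
so the Lyapunov exponent of $G$ is twice the exponential growth rate of $q_k(x)$. By
the theorem of Khintchine and L\'evy, this rate is almost everywhere constant. The
dimensions of its other level sets were found by Pollicott and Weiss \cite{PW},
Kesseb\"ohmer and Stratmann \cite{KS}, and Fan, Liao, Wang and Wu \cite{FLWW09}. They
tend to $1/2$ as the rate tends to infinity. This is also the dimension of the set where
the rate is infinite, and of Good's set \cite{Good} where the partial quotients tend
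to infinity.

The level set at infinity has a finer structure. {\L}uczak \cite{Luc} showed that
doubly exponential growth of the partial quotients lowers the dimension below $1/2$.
The resulting \emph{fast spectra} of the Gauss map were determined by Fan, Liao, Wang
and Wu \cite{FLWW13}, Liao and Rams \cite{LR}, and Fang, Shang and Wu \cite{FSW}.
Recently, Fang, Moreira, Wang and Zhang \cite{FMWZ} extended them to Markov--R\'enyi
maps, whose $j$th branch has slope comparable to $j^\gamma$. Their dimensions have the
form $1/((\gamma-1)\beta+1)$, where $\beta$ is a growth index of the scaling function.

These works all rest on a coding of an interval by a full shift. In higher dimensions,
convergents are replaced by best approximations, and no such coding is known.
Consecutive best approximations need not even be linearly independent \cite{Lag}. Their
almost sure growth rate was obtained by Cheung and Chevallier \cite{CC19}, using
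homogeneous dynamics; see also \cite{AG}. There is also a dimension theory of singular
vectors and matrices \cite{Ch,CC16,KKLM,DFSU,YZ}. It describes the quality of
approximation as a function of the size of the denominator, and not as a function of
the index $k$.

The purpose of this paper is to determine the fast spectra of best approximations in
every dimension.

\subsection{Best approximations}
Fix integers $m,n\ge1$ with $d\coloneqq m+n\ge3$. Fix arbitrary norms on $\R^m$ and
$\R^n$, both written $|\cdot|$. Let $\M$ be the space of real $m\times n$ matrices, and
let $\M^*$ consist of those $A$ with $A\bq\notin\Z^m$ for all nonzero $\bq\in\Z^n$. The
set $\M\setminus\M^*$ is a countable union of affine subspaces of dimension $m(n-1)$.

\begin{definition}
Let $q_0$ be the least norm of a nonzero vector of $\Z^n$. For $Q\ge q_0$, put
\[
\Psi_A(Q)\coloneqq\min\{|A\bq+\bp|:\ \bp\in\Z^m,\ \bq\in\Z^n,\ 0<|\bq|\le Q\}.
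\]
For $A\in\M^*$, this step function has infinitely many jumps
$q_1(A)<q_2(A)<\cdots$. Together with $q_0$, they are the \emph{denominators of the
best approximations} to $A$. The corresponding \emph{errors} are
$r_k(A)\coloneqq\Psi_A(q_k(A))$.
\end{definition}

A matrix $A\in\M^*$ is \emph{singular} if $q_{k}^nr_{k-1}^m\to0$. Throughout the paper,
$S_k=S_k(A)$ denotes any one of the three sequences
\begin{equation}\label{e.S}
\log q_k,\qquad \frac mn\log\frac1{r_{k-1}},\qquad
\frac m{m+n}\log\frac{q_k}{r_{k-1}}.
\end{equation}
All our results hold for each of the three choices.

\begin{remark}
For $m=n=1$, each sequence in \eqref{e.S} equals $\frac12\log|(G^k)'|+O(1)$, up to a
shift of the index. In higher dimensions their differences may be unbounded. The ratio
$q_k/r_{k-1}$ is the direct analogue of the derivative. It is the factor by which the
diagonal flow of Section~\ref{s.lattices} has expanded $\M$ when the $k$th best
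approximation becomes the shortest lattice vector.
\end{remark}

The typical behavior of $S_k$ is known.

\begin{theorem}[{\cite[Theorem 1]{CC19}}]
For the Euclidean norms, $S_k(A)/k$ converges for Lebesgue almost every $A$ to a
constant that depends only on $m$ and $n$.
\end{theorem}

For $0\le\alpha\le\infty$, define the level set and the \emph{Lyapunov spectrum} by
\[
J(\alpha)\coloneqq\Big\{A\in\M^*:\lim_{k\to\infty}\frac{S_k(A)}k=\alpha\Big\},
\qquad L(\alpha)\coloneqq\dimH J(\alpha).
\]
The two questions asked in \cite{FMWZ} for interval maps have counterparts here. The
first is:
\begin{itemize}
\item[(Q1)] How large is $J(\infty)$, and how does $L(\alpha)$ behave as
$\alpha\to\infty$?
\end{itemize}
All our answers are expressed through the decreasing function
\[
\delta(\beta)\coloneqq m(n-1)+\frac{m^2}{m+n\beta}\quad(1\le\beta<\infty),
\qquad \delta(\infty)\coloneqq m(n-1).
\]

\begin{proposition}\label{p.infinity}
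We have $L(\infty)=\delta(1)=mn-\frac{mn}{m+n}$, and
\[
L(\alpha)=mn-\frac{mn}{m+n}+\frac m{m+n}\cdot\frac{\log\alpha}{\alpha}
+O\Big(\frac1\alpha\Big)\qquad\text{as }\alpha\to\infty.
\]
\end{proposition}

The number $\delta(1)$ is the dimension of the set of singular matrices
\cite{Ch,CC16,KKLM,DFSU}. Thus $J(\infty)$ is large, and the second question is:
\begin{itemize}
\item[(Q2)] Which superexponential growth rates of $q_k$ occur, and on sets of what
dimension?
\end{itemize}

\subsection{Statement of main results}
A \emph{scaling function} is a function $\psi:\N\to\R_{>0}$ with $\psi(k)/k\to\infty$.
For $0\le\alpha\le\infty$, put
\[
J_\psi(\alpha)\coloneqq\Big\{A\in\M^*:\lim_{k\to\infty}\frac{S_k(A)}{\psi(k)}
=\alpha\Big\},\qquad F_\psi(\alpha)\coloneqq\dimH J_\psi(\alpha).
\]
Replacing the limit by the upper or the lower limit defines
$\overline J_\psi,\overline F_\psi$ and $\underline J_\psi,\underline F_\psi$,
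respectively. Two sequences are \emph{equivalent}, written $\sim$, if their ratio tends
to $1$. As in \cite{FMWZ}, let
\[
\beta_\psi\coloneqq\limsup_{k\to\infty}\frac{\psi(k+1)}{\psi(k)},\qquad
B_\psi\coloneqq\limsup_{k\to\infty}\psi(k)^{1/k},\qquad
b_\psi\coloneqq\liminf_{k\to\infty}\psi(k)^{1/k}.
\]

\begin{mainthm}[The fast Lyapunov spectrum]\label{t.A}
Let $\psi$ be a scaling function.
\begin{itemize}
\item[(i)] The set $J_\psi(0)$ has full Lebesgue measure.
\item[(ii)] For $0<\alpha<\infty$, the set $J_\psi(\alpha)$ is nonempty exactly when
$\psi$ is equivalent to a nondecreasing function, and then
\[
F_\psi(\alpha)=m(n-1)+\frac{m^2}{m+n\beta_\psi}.
\]
\item[(iii)] At infinity,
\[
F_\psi(\infty)=m(n-1)+\frac{m^2}{m+nB_\psi}.
\]
\end{itemize}
\end{mainthm}

\begin{mainthm}[The upper and lower fast Lyapunov spectra]\label{t.B}
Let $\psi$ be a scaling function.
\begin{itemize}
\item[(i)] The sets $\overline J_\psi(0)$ and $\underline J_\psi(0)$ have full Lebesgue
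measure.
\item[(ii)] For $0<\alpha\le\infty$, we have
$\overline F_\psi(\alpha)=\delta(b_\psi)$ and $\underline F_\psi(\alpha)=\delta(B_\psi)$.
\end{itemize}
\end{mainthm}

Behind these spectra are two more precise results, which take the place of the missing
coding. Let $\mathcal I$ be the set of $A\in\M^*$ with entries in $[-\frac12,\frac12]$,
and define the \emph{cylinder sets}
\[
I_k(Q_1,\dots,Q_k)\coloneqq\{A\in\mathcal I:\ Q_j\le q_j(A)<2Q_j
\text{ for }1\le j\le k\}.
\]

\begin{mainthm}[The measure of cylinder sets]\label{t.C}
There are $C,K>1$, depending only on $m,n$ and the norms, with the following property.
If $k\ge1$, $Q_1\ge K$ and $Q_{j+1}\ge KQ_j$ for $1\le j<k$, then
\[
C^{-k}Q_k^{-n}\le\Leb\big(I_k(Q_1,\dots,Q_k)\big)\le C^kQ_k^{-n}.
\]
The upper bound holds for all positive $Q_1,\dots,Q_k$.
\end{mainthm}

\begin{mainthm}[Prescribed denominators]\label{t.D}
Let $(Q_k)$ be any sequence of positive numbers with $Q_{k+1}/Q_k\to\infty$, and let
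$\beta\coloneqq\limsup_k\log Q_{k+1}/\log Q_k$. Then the set
\[
\Big\{A\in\M^*:\lim_{k\to\infty}\frac{q_k(A)}{Q_k}=1\Big\}
\]
is nonempty and has Hausdorff dimension $\delta(\beta)$. The same is true of its
intersection with the singular matrices.
\end{mainthm}

As consequences, we obtain the theorems of Good and {\L}uczak in every dimension
(Corollaries \ref{c.Good} and \ref{c.Luczak}). We also obtain a Jarn\'ik--Besicovitch
theorem for singular matrices (Corollary~\ref{c.Jarnik}). We do not determine
$L(\alpha)$ for a fixed finite $\alpha$.

Let us compare the fast spectra with those of interval maps.
\begin{itemize}
\item[(i)] They do not depend on the norms. With $\gamma=1+n/m$, we have
\[
\delta(\beta)=m(n-1)+\frac{m}{(\gamma-1)\beta+1}.
\]
So $m(n-1)$ directions are free, and each of the other $m$ contributes the
Markov--R\'enyi value of \cite{FMWZ}. Putting $m=n=1$ gives the known formulas for the
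Gauss map.
\item[(ii)] For $n\ge2$ they stay bounded away from zero, however fast $\psi$ grows.
For $m\ne n$ they are invariant under transposition only at $\beta=1$.
\end{itemize}

We briefly describe the method and its sources. Through Dani's correspondence
\cite{Dani}, each best approximation gives one excursion of a lattice toward the cusp.
The count of $m(n-1)$ free directions while a vector shrinks, and $mn$ while it grows,
is familiar from the variational principle of Das, Fishman, Simmons and Urba\'nski
\cite{DFSU}. That principle, however, controls successive minima only up to bounded
factors. Such information does not tell whether the sum or the difference of two short
vectors is an additional best approximation, so it does not determine the index $k$.
Yet for $\psi(k)=2^k$, one additional term already moves $A$ to another level set.

We therefore follow the quotient of the lattice by its current best approximation. For
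$n=1$, this is the Farey lattice of \cite{Ch,CC16}. The key observation is that, during
one excursion, the quotient moves along two successive expanding horospheres in the
space of lattices of rank $d-1$. Equidistribution then lets us end the excursion in a
configuration that excludes all intermediate approximations. Nondivergence gives an
upper bound that loses only a constant for each excursion. The idea of varying the
lengths of the excursions to gain dimension, used for Proposition~\ref{p.infinity},
appears for Dirichlet improvable vectors in \cite{CC16,YZ}. The lemmas on real
sequences in Section~\ref{s.B} follow \cite{Luc,LR,FSW,FMWZ}.

\medskip
Section~\ref{s.lattices} analyzes a single excursion. Section~\ref{s.distribution}
proves Theorems \ref{t.C} and \ref{t.D} and Proposition~\ref{p.infinity}. Theorems
\ref{t.A} and \ref{t.B} are proved in Sections \ref{s.A} and \ref{s.B}.

\section{Lattices and their excursions}\label{s.lattices}

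We write $\|\cdot\|$ for the Euclidean norm and the associated operator norm. The
length of a shortest nonzero vector of a lattice $x$ is $\lambda_1(x)$. Unless stated
otherwise, the constants in $\ll$, $\asymp$ and $O(\cdot)$ depend only on $m$, $n$ and
the norms. Our results are unaffected by rescaling the two norms. So we assume that
$q_0=1$ and that every point of $\R^m$ is within $|\cdot|$-distance $1$ of $\Z^m$. We
set $r_{-1}\coloneqq1$.

Write $v=(v^+,v^-)\in\R^m\times\R^n$. We call $v$ \emph{horizontal} if $v^-=0$, and
\emph{vertical} if $v^+=0$. Put $\sigma\coloneqq\frac1m+\frac1n$, so that
$\sigma mn=d$, and let
\[
g_t\coloneqq\begin{pmatrix}e^{t/m}I_m&0\\0&e^{-t/n}I_n\end{pmatrix},\qquad
u_B\coloneqq\begin{pmatrix}I_m&B\\0&I_n\end{pmatrix},\qquad
\bar u_C\coloneqq\begin{pmatrix}I_m&0\\C&I_n\end{pmatrix}.
\]
Let $\Lambda_A\coloneqq u_A\Z^d$. Since $g_tu_B=u_{e^{\sigma t}B}\,g_t$, we have
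\begin{equation}\label{e.renorm}
g_{t+\ell}\,u_{A+e^{-\sigma t}B}=g_\ell u_B\,g_tu_A.
\end{equation}

A \emph{marked lattice} is a pair $(x,v)$, where $x\subset\R^d$ is a unimodular lattice
and $v\in x$ is primitive. The orthogonal projection $x/v$ of $x$ to $v^\perp$ is a
lattice of covolume $1/\|v\|$. Its normalized first minimum is
\[
\mu(x,v)\coloneqq\|v\|^{1/(d-1)}\lambda_1(x/v)
=\|v\|^{-\frac{d-2}{d-1}}\min_{z\in x\setminus\R v}\|v\wedge z\|.
\]
This changes by a bounded factor when a bounded element of $\mathrm{SL}_d(\R)$ is
applied to $(x,v)$. Minkowski's theorem, in ranks $2$ and $d-1$, gives
\begin{equation}\label{e.mu}
\lambda_1(x)^2\,\|v\|^{-\frac{d-2}{d-1}}\ll\mu(x,v)\ll1.
\end{equation}

\subsection{Crossing times}
For $A\in\M^*$ and $k\ge0$, choose $z_k=z_k(A)\in\Z^d$ such that $v_k\coloneqq u_Az_k$
satisfies $|v_k^+|=r_k$ and $|v_k^-|=q_k$. By minimality, $z_k$ is primitive. Define
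$t_k$, $b_k$ and $\theta_k$ by
\begin{equation}\label{e.times}
e^{\sigma t_k}=\frac{q_k}{r_{k-1}},\qquad e^{\sigma b_k}=\frac{q_k}{r_k},\qquad
\theta_k^d=q_k^nr_{k-1}^m.
\end{equation}
Then $0=t_0\le b_0\le t_1\le b_1\le\cdots$, and
\begin{equation}\label{e.slope}
|(g_tv_k)^+|\big/|(g_tv_k)^-|=e^{\sigma(t-b_k)}.
\end{equation}
Thus the larger component of $g_tv_k$ shrinks on $[t_k,b_k]$ and grows on
$[b_k,t_{k+1}]$.

\begin{lemma}\label{l.crossing}
Let $x=g_{t_k}\Lambda_A$. Let $v=g_{t_k}v_k$, or let $k\ge1$ and $v=g_{t_k}v_{k-1}$.
Then
\[
\lambda_1(x)\asymp\|v\|\asymp\theta_k\ll1\qquad\text{and}\qquad
\mu(x,v)\asymp\theta_k^{d/(d-1)}.
\]
\end{lemma}

\begin{proof}
We have $e^{-t_k/n}q_k=e^{t_k/m}r_{k-1}=\theta_k$, so $\|v\|\asymp\theta_k$. Let
$z\in\Lambda_A$ be nonzero. If $z^-\ne0$, then $|z^-|\ge q_k$ or $|z^+|\ge r_{k-1}$. If
$z^-=0$, then $|z^+|\gg1\ge r_{k-1}$. Hence $\lambda_1(x)\gg\theta_k$, and
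$\theta_k\ll1$ by Minkowski's theorem.

The lower bound for $\mu$ follows from \eqref{e.mu}, and so does the upper bound when
$k=0$. When $k\ge1$, the vectors $g_{t_k}v_{k-1}$ and $g_{t_k}v_k$ are linearly
independent, so $\lambda_1(x/v)\ll\theta_k$.
\end{proof}

The three sequences in \eqref{e.S} are $\log q_k-c\log\theta_k$ with $c=0$, $d/n$ and
$1$. Therefore
\begin{equation}\label{e.sandwich}
\log q_k-O(1)\le S_k\le\log r_{k-1}^{-m/n}+O(1),\qquad
S_k=\log q_k+O(|\log\theta_k|).
\end{equation}

\subsection{The motion of the quotient lattice}
The \emph{shape} of a lattice is its class modulo scaling. By $\lambda_1$ of a shape we
mean $\lambda_1$ of its unimodular representative. Let $i+j=d-1$. A \emph{motion of
type $(i,j)$} is a map $h_\tau u_B$ of the space of shapes in $\R^i\times\R^j$, where
$h_\tau\coloneqq\operatorname{diag}(e^\tau I_i,I_j)$ and $B$ is an $i\times j$ matrix.
If $ij=0$, the motion is trivial, and the space of matrices is a point of mass one.

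We shall use three identities, each checked by multiplying matrices.
\begin{itemize}
\item[(V)] Let $v$ be vertical and $Bv^-=0$. Then $g_su_B$ preserves the line $\R v$.
On the quotient $\R^m\times(v^-)^\perp$, it induces the motion $h_{\sigma s}u_{B'}$ of
type $(m,n-1)$, where $B'$ is the restriction of $B$ to $(v^-)^\perp$.
\item[(H)] Let $v$ be horizontal and $D\in\M$. Then $g_tu_D$ preserves the line $\R v$.
On the quotient $(v^+)^\perp\times\R^n$, it induces the motion $h_{\sigma t}u_{D'}$ of
type $(m-1,n)$, where $D'$ is $D$ followed by the projection to $(v^+)^\perp$.
\item[(S)] Let $\|B\|\|C\|\le\frac12$ and $D\coloneqq B(I_n-CB)^{-1}$. Then
\[
g_tu_D\bar u_C=p\,g_tu_B,\qquad\text{where}\quad
p=\begin{pmatrix}I_m+DC&0\\e^{-\sigma t}C&I_n-CB\end{pmatrix}.
\]
The map $B\mapsto D$ has Jacobian $\asymp1$, and its inverse is
$\Phi(D)\coloneqq(I_m+DC)^{-1}D$.
\end{itemize}

We also need two facts from homogeneous dynamics. The first is equidistribution.

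\begin{lemma}\label{l.equi}
Let $i,j\ge1$, and let $\mathcal B$ be a ball of $i\times j$ matrices. Let $\mathcal K$
be a compact set of shapes, $\mathcal O$ a nonempty open set of shapes, and
$\mathcal R\subset\mathrm{GL}_{d-1}(\R)$ a compact set. There are $c,\tau_0>0$ such that
\[
\Leb\{B\in\mathcal B:Rh_\tau u_By\in\mathcal O\}\ge c
\qquad\text{for all }\tau\ge\tau_0,\ y\in\mathcal K,\ R\in\mathcal R.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be continuous with compact support. By \cite[Proposition 2.2.1]{KM}, the
average of $\varphi(h_\tau u_By)$ over $B\in\mathcal B$ tends to the Haar integral of
$\varphi$ as $\tau\to\infty$, uniformly in $y\in\mathcal K$. Cover $\mathcal R$ by
finitely many pieces, on each of which the sets $R^{-1}\mathcal O$ contain a common
nonempty open set. Take a bump function $\varphi$ in each of these open sets.
\end{proof}

The second is quantitative nondivergence.

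\begin{lemma}\label{l.nondiv}
There is $a>0$, depending only on $d$, such that for every type, every shape $y$, and
all $\tau\ge0$ and $K>0$,
\[
\int_{\|B\|\le K}\lambda_1(h_\tau u_By)^{-a}\,dB\ll_K\lambda_1(y)^{-a}.
\]
\end{lemma}

\begin{proof}
We may assume $ij\ne0$. We use \cite[Theorem 2.2]{Kl} for maps
$B\mapsto H(B)\in\mathrm{SL}_{d-1}(\R)$ whose entries are affine in $B$. For such maps
its goodness hypothesis is automatic, and it reads as follows. Let $\mathcal B$ be a
ball and $0<\rho\le1$. Suppose that every nonzero subgroup $\Gamma\subset\Z^{d-1}$
satisfies
$\sup_{B\in\mathcal B}\operatorname{covol}(H(B)\Gamma)\ge\rho^{\operatorname{rank}\Gamma}$.
Then
\begin{equation}\label{e.Kl}
\Leb\{B\in\mathcal B:\lambda_1(H(B)\Z^{d-1})<\varepsilon\rho\}
\ll\varepsilon^{2a}\Leb(\mathcal B)\qquad(0<\varepsilon\le1),
\end{equation}
where $a>0$ and the constant depend only on the dimensions.

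Let $\hat h_\tau$ be the positive multiple of $h_\tau$ of determinant one. In
$\bigwedge^l\R^{d-1}$, let $\pi$ be the orthogonal projection to the top eigenspace of
$\hat h_1$. Then $\|\hat h_\tau w\|\ge\|\pi w\|$ for $\tau\ge0$. We claim that the
seminorm $w\mapsto\sup_{\|B\|\le K}\|\pi u_Bw\|$ is a norm. Otherwise, for some
$w\neq0$, the span of all the vectors $u_Bw$ lies in $\ker\pi$. This span contains a
nonzero vector fixed by the unipotent group $\{u_B\}$. But by highest weight theory all
such vectors lie in the top eigenspace, a contradiction.

Hence $\sup_{\|B\|\le K}\|\hat h_\tau u_Bw\|\gg_K\|w\|$. Write the unimodular
representative of $y$ as $g\Z^{d-1}$. Its subgroups of rank $l$ have covolume
$\gg\lambda_1(y)^l$. So \eqref{e.Kl} applies to $H(B)=\hat h_\tau u_Bg$ with
$\rho\asymp_K\lambda_1(y)$. Integrating this tail bound proves the lemma.
\end{proof}

\subsection{One excursion: the upper estimate}
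In the next lemma, the marked vector shrinks for time $s$ and then grows for time $t$.

\begin{lemma}\label{l.upper}
Let $K\ge1$, $s,t\ge0$ and $0<\varepsilon\le\infty$. Let $(x,v)$ be a marked lattice
with $\|v^+\|\le K\|v^-\|$. Let $\mathcal S$ be the set of $B\in\M$ such that
\[
\|B\|\le K,\qquad
\frac1K\le\frac{\|(g_su_Bv)^+\|}{\|(g_su_Bv)^-\|}\le K,\qquad
\mu\big(g_{s+t}u_B(x,v)\big)\le\varepsilon\mu(x,v).
\]
Then $\mathcal S$ is covered by
$O_K\big(\min(1,\varepsilon)^a\,e^{\sigma m(n-1)s+\sigma mnt}\big)$ balls of radius
$e^{-\sigma(s+t)}$.
\end{lemma}

\begin{proof}
Constants in this proof may depend on $K$. Put $\eta\coloneqq1/(4K)$ and
\begin{equation}\label{e.V}
V\coloneqq\{B\in\M:Bv^-=0\},\qquad B_0\coloneqq-v^+(v^-)^{\T}/\|v^-\|^2.
\end{equation}
Then $\dim V=m(n-1)$, $\|B_0\|\le K$, and $u_{B_0}v$ is vertical.

\textbf{Part I: the vector shrinks.} Every $B\in\mathcal S$ satisfies
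$\|(B-B_0)v^-\|\le Ke^{-\sigma s}\|v^-\|$. So $\mathcal S$ lies within $Ke^{-\sigma s}$
of $B_0+V$. Let $\{B_i\}_{i\ge1}$ be a maximal $\eta e^{-\sigma s}$-separated subset of
$\mathcal S$. It has $\ll e^{\sigma m(n-1)s}$ elements. Put
$(x_i,w_i)\coloneqq g_su_{B_i}(x,v)$ and $\mu_i\coloneqq\mu(x_i,w_i)$.

Consider the balls in $V$ of radius $e^{-\sigma s}$ about the projections of the
$B_i-B_0$. They have bounded overlap. On the $i$th ball,
$\mu(g_su_{B_0+B}(x,v))\asymp\mu_i$. By (V) and Lemma~\ref{l.nondiv},
\begin{equation}\label{e.partI}
\sum_i\mu_i^{-a}\ll e^{\sigma m(n-1)s}\int_{B\in V,\ \|B\|\le4K}
\mu\big(g_su_{B_0+B}(x,v)\big)^{-a}\,dB
\ll e^{\sigma m(n-1)s}\mu(x,v)^{-a}.
\end{equation}

\textbf{Part II: the vector grows.} Fix $i$, and put
$C\coloneqq-w_i^-(w_i^+)^{\T}/\|w_i^+\|^2$. Then $\|C\|\le K$ and $\bar u_Cw_i$ is
horizontal. For $\|B\|\le2\eta$, identity (S) holds with $p$ bounded. Changing variables
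from $B$ to $D$, and using (H) and Lemma~\ref{l.nondiv}, we get
\[
\int_{\|B\|\le2\eta}\mu\big(g_tu_B(x_i,w_i)\big)^{-a}\,dB\ll\mu_i^{-a}.
\]
Take a maximal $\eta e^{-\sigma t}$-separated subset of
$\{B:\|B\|\le\eta,\ B_i+e^{-\sigma s}B\in\mathcal S\}$, and let $N_i$ be its
cardinality. The open balls of radius $\eta e^{-\sigma t}/2$ about its points are
disjoint and lie in the domain of integration. On them, the integrand is
$\gg(\varepsilon\mu(x,v))^{-a}$. Hence
\[
N_i\ll e^{\sigma mnt}\min\big(1,(\varepsilon\mu(x,v))^a\mu_i^{-a}\big).
\]
The set $\mathcal S$ is covered by $\sum_iN_i$ balls of the required radius, and
\eqref{e.partI} completes the proof.
\end{proof}

\subsection{One excursion: the lower estimate}
Fix a Euclidean unit vector $\be\in\R^m$, and fix $\bq_0\in\Z^n$ with $|\bq_0|=1$. Put
$\bff\coloneqq\bq_0/\|\bq_0\|$. We regard $\be$ and $\bff$ as a horizontal and a
vertical vector of $\R^d$. From now on, $\epsilon_0>0$ is a sufficiently small constant
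that depends only on $m$, $n$ and the norms.

\begin{definition}
Let $0<\epsilon\le\epsilon_0$. A marked lattice $(x,v)$ is \emph{$\epsilon$-regular} if
\[
\lambda_1(x)\ge\epsilon/2,\qquad\|v\|\le1/\epsilon,\qquad\|v^+\|\le\|v^-\|/20.
\]
An \emph{$\epsilon$-frame of sign $\varsigma=\pm1$} is a triple $(x,w,v)$, where $x$ is
a unimodular lattice and $w,v\in x$, such that
\[
\|w-\varsigma\epsilon\be\|<\epsilon^2,\qquad\|v-\epsilon\bff\|<\epsilon^2,\qquad
\|z\|>1\ \text{ for all }z\in x\setminus(\Z w+\Z v).
\]
\end{definition}

In an $\epsilon$-frame, $w$ and $v$ are almost orthogonal and have length close to
$\epsilon$. It follows that $v$ is primitive, and that $(x,v)$ is $\epsilon'$-regular
for every $\epsilon'\le\epsilon$.

\begin{lemma}\label{l.lower}
For each $\epsilon\le\epsilon_0$ there is $M=M(\epsilon)\ge1/\epsilon$ with the
following property. Let $(x,v)$ be $\epsilon$-regular, $\varsigma=\pm1$ and
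$\ell\ge M$. Then there is an $e^{-\sigma\ell}$-separated set
$\mathcal F\subset\{B:\|B\|<\frac1{10}\}$ such that:
\begin{itemize}
\item[(a)] for each $B\in\mathcal F$ there is $v'$ such that
$(g_\ell u_Bx,\,g_\ell u_Bv,\,v')$ is an $\epsilon$-frame of sign $\varsigma$;
\item[(b)] $\#\mathcal F\ge M^{-1}e^{(d-1)\ell}$;
\item[(c)] the proportion of $\mathcal F$ in any ball of radius
$\varrho\ge e^{-\sigma\ell}$ is at most
\[
M\varrho^{m(n-1)}\min(1,\varrho e^{\ell/m})^m.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\epsilon$, and $\ell$ is large in terms of
$\epsilon$. Put $s\coloneqq n\ell/d$ and $t\coloneqq m\ell/d$. Then $s+t=\ell$,
$s/n=t/m$ and $\sigma s=\ell/m$. Define $V$ and $B_0$ by \eqref{e.V}, and note that
$\|B_0\|\le\frac1{20}$. Let $\mathcal G$ be the open set of all $B$ with
$\|B\|<\frac1{10}$ that satisfy (a). The main task is to show that
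$\Leb(\mathcal G)\gg e^{-\ell}$.

\textbf{Step 1: a model of the excursion.} Put
\[
E\coloneqq\varsigma\epsilon\,\be\,(v^-)^{\T}/\|v^-\|^2,\qquad
C\coloneqq-\varsigma\epsilon^{-1}v^-\be^{\T},\qquad R\coloneqq\bar u_Cu_E.
\]
These matrices are bounded, and $R(0,v^-)=\varsigma\epsilon\be$. Let $\eta>0$ be small.
For $B_1\in V$ with $\|B_1\|\le\frac1{40}$, and $D\in\M$ with $\|D\|\le2\eta$, consider
\[
H\coloneqq g_tu_D\,R\,g_su_{B_0+B_1}.
\]
Then $Hv=\varsigma\epsilon\be$. By (S),
\begin{equation}\label{e.model}
H=p\,g_\ell u_B,\qquad\text{where}\quad B=B_0+B_1+e^{-\sigma s}\big(E+\Phi(D)\big).
\end{equation}
Here $\|p-I_d\|\ll\eta+e^{-\sigma t}$. We fix $\eta$, depending only on $\epsilon$, so
that (S) applies and $\|p^{-1}-I_d\|<\epsilon/4$ for large $\ell$. For large $\ell$ we
also have $\|B\|<\frac1{10}$.

\textbf{Step 2: steering the quotient.} Write $D=D'+\be\,\xi^{\T}$, where $D'$ takes
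values in $\be^\perp\cap\R^m$, $\xi\in\R^n$, and $\|D'\|,\|\xi\|\le\eta$. The lattice
$Hx/Hv\subset\be^\perp$ has covolume $1/\epsilon$. By (V) and (H), its shape is
\begin{equation}\label{e.shape}
h_{\sigma t}u_{D'}\,\bar R\,h_{\sigma s}u_{B_1'}\,y_0,
\end{equation}
where $y_0$ is the shape of $u_{B_0}x/u_{B_0}v$, and $\bar R$ is the map of quotients
induced by $R$. We use orthonormal coordinates in each factor. Then $y_0$ lies in a
fixed compact set, by \eqref{e.mu} and Mahler's criterion. Also $\bar R$ lies in a fixed
compact subset of $\mathrm{GL}_{d-1}(\R)$.

Let $\mathcal O$ be the set of lattices $y\subset\be^\perp$ of covolume $1/\epsilon$
that contain a vector $\bar v$ with
\[
\|\bar v-\epsilon\bff\|<\epsilon^2/4\qquad\text{and}\qquad
\|z\|>2\ \text{ for all }z\in y\setminus\Z\bar v.
\]
We view $\mathcal O$ as an open set of shapes. It is nonempty, because it contains the
orthogonal sum of $\Z\epsilon\bff$ and a cubic lattice of side $\epsilon^{-2/(d-2)}$.
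This is where we use $d\ge3$.

We claim that \eqref{e.shape} lies in $\mathcal O$ for a set of pairs $(B_1,D')$ of
measure $\gg1$. If $m=1$, then $n\ge2$, the motion $h_{\sigma t}u_{D'}$ is trivial, and
the claim is Lemma~\ref{l.equi}. Let $m\ge2$. For a set of $B_1$ of measure $\gg1$, the
shape $h_{\sigma s}u_{B_1'}y_0$ lies in a fixed compact set. This is trivial if $n=1$,
and follows from Lemma~\ref{l.equi} if $n\ge2$. For each such $B_1$, we apply
Lemma~\ref{l.equi} in the variable $D'$. The claim follows.

\textbf{Step 3: choosing the lift.} Fix such a pair $(B_1,D')$, with its vector
$\bar v$. The lifts of $\bar v$ to $Hx$ form the set
\[
\bar v+\big(c+e^{\sigma t}\langle\xi,\bar v^-\rangle+\epsilon\Z\big)\be,
\]
where $c$ does not depend on $\xi$. Consider the $\xi$ for which some lift $\tilde v$
has $\be$-coordinate of absolute value less than $\epsilon^2/4$. They form a periodic
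family of parallel slabs, of relative width $\epsilon/2$ and period at most
$2e^{-\sigma t}$. For large $\ell$, these slabs fill a proportion at least $\epsilon/4$
of the ball $\|\xi\|\le\eta$.

For such $\xi$, we have $\|\tilde v-\epsilon\bff\|<\epsilon^2/2$. Every vector of $Hx$
outside $\Z Hv+\Z\tilde v$ projects outside $\Z\bar v$, so it has length greater than
$2$. Since $\|p^{-1}-I_d\|<\epsilon/4$, the triple $p^{-1}(Hx,Hv,\tilde v)$ is an
$\epsilon$-frame of sign $\varsigma$. Thus the matrix $B$ in \eqref{e.model} belongs to
$\mathcal G$ for a set of pairs $(B_1,D)$ of measure $\gg1$.

\textbf{Step 4: counting.} For fixed $B_1$, the map $D\mapsto B$ is injective with
Jacobian $\asymp e^{-\sigma mns}$. Its image lies within $O(e^{-\sigma s})$ of
$B_0+B_1$. So a given $B$ arises only from a set of $B_1\in V$ of measure
$\ll e^{-\sigma m(n-1)s}$. By Fubini's theorem,
\[
\Leb(\mathcal G)\gg e^{-\sigma ms}=e^{-\ell}.
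\]
Let $\mathcal F$ be a maximal $e^{-\sigma\ell}$-separated subset of $\mathcal G$. A ball
of radius $e^{-\sigma\ell}$ has volume $\asymp e^{-d\ell}$, so (b) holds.

For $B\in\mathcal G$, condition (a) gives $\|(B-B_0)v^-\|\le2\epsilon e^{-\ell/m}$.
Hence $\mathcal F$ lies within $O(e^{-\ell/m})$ of $B_0+V$. Comparing volumes, we see
that a ball of radius $\varrho\ge e^{-\sigma\ell}$ contains
$\ll e^{d\ell}\varrho^{m(n-1)}\min(\varrho,e^{-\ell/m})^m$ points of $\mathcal F$.
Dividing by the bound in (b) gives (c).
\end{proof}

\section{Cylinder sets and the distribution of denominators}\label{s.distribution}

\subsection{Covering the cylinder sets}
Put $Q_0\coloneqq1$. For $k\ge0$ and $\rho>0$, let $I_k(Q_1,\dots,Q_k;\rho)$ be the set
of $A\in I_k(Q_1,\dots,Q_k)$ with $\rho\le r_k(A)<2\rho$. A number is \emph{dyadic} if
it is an integer power of $2$.

\begin{proposition}\label{p.cover}
There is $C_1>1$ such that every set $I_k(Q_1,\dots,Q_k;\rho)$ is covered by at most
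$C_1^{k+1}Q_k^{mn}\rho^{-m(n-1)}$ balls of radius $\rho/Q_k$.
\end{proposition}

\begin{proof}
Split the set into pieces according to the dyadic numbers $\rho_0,\dots,\rho_{k-1}$
with $\rho_j\le r_j<2\rho_j$. Let $\mathcal P$ be a nonempty piece. Fix one matrix in
$\mathcal P$, and write $q_j,r_j,t_j,b_j,\theta_j$ for its data. For any other
$A\in\mathcal P$ and $j\le k$, we have
\[
t_j(A)=t_j+O(1),\qquad b_j(A)=b_j+O(1),\qquad\theta_j(A)\asymp\theta_j.
\]

Let $j<k$, and let $\mathcal P'$ be the part of $\mathcal P$ in a ball of radius
$e^{-\sigma t_j}$. For $A,A'\in\mathcal P'$, Lemma~\ref{l.crossing} and
\eqref{e.renorm} give
\[
\|g_{t_j}u_{A'}z_j(A)\|\ll\theta_j\ll\lambda_1(g_{t_j}\Lambda_{A'}).
\]
So $z_j(A)$ takes only $O(1)$ values on $\mathcal P'$. For each value $z$, choose
$A'\in\mathcal P'$ with $z_j(A')=z$. We apply Lemma~\ref{l.upper} to the marked lattice
$g_{t_j}u_{A'}(\Z^d,z)$, with a large constant $K$ and
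\[
s=b_j-t_j,\qquad t=t_{j+1}-b_j,\qquad
\varepsilon=K(\theta_{j+1}/\theta_j)^{d/(d-1)}.
\]
If $A\in\mathcal P'$ and $z_j(A)=z$, then $e^{\sigma t_j}(A-A')\in\mathcal S$. Indeed,
the slope condition follows from \eqref{e.slope}, and the condition on $\mu$ follows
from Lemma~\ref{l.crossing} at the indices $j$ and $j+1$. By \eqref{e.times}, we
conclude that $\mathcal P'$ is covered by
\[
\ll\min\Big(1,\frac{\theta_{j+1}}{\theta_j}\Big)^a
\Big(\frac{r_{j-1}}{r_j}\Big)^{m(n-1)}\Big(\frac{q_{j+1}}{q_j}\Big)^{mn}
\]
balls of radius $e^{-\sigma t_{j+1}}$. For $j=k$, we argue in the same way with $t=0$
and $\varepsilon=\infty$. This gives $\ll(r_{k-1}/r_k)^{m(n-1)}$ balls of radius
$e^{-\sigma b_k}\asymp\rho/Q_k$.

We start from $O(1)$ balls of radius $e^{-\sigma t_0}=1$ and multiply these bounds. The
products of ratios telescope. So $\mathcal P$ is covered by at most
\[
O(1)^{k+1}\,Q_k^{mn}\rho^{-m(n-1)}\prod_{j<k}\min(1,\theta_{j+1}/\theta_j)^a
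\]
balls of radius $\rho/Q_k$.

It remains to sum over the pieces. Since $\min(0,y)=(y-|y|)/2$ and $\theta_0=1$, the
last product equals
\[
\theta_k^{a/2}\prod_{j<k}\exp\Big(-\frac a2\big|\log\theta_{j+1}-\log\theta_j\big|\Big).
\]
Here $\theta_k\ll1$ and $\theta_{j+1}^d\asymp Q_{j+1}^n\rho_j^m$. Replace each
$\theta_{j+1}$ by $(Q_{j+1}^n\rho_j^m)^{1/d}$, at the cost of a factor $O(1)^k$. Now sum
successively over $\rho_{k-1},\dots,\rho_0$. Each sum is bounded by a two-sided
geometric series, so the total is $O(1)^{k+1}$.
\end{proof}

For $1\le\beta<\infty$ and $\alpha\ge1$, let
\[
W(\beta,\alpha)\coloneqq\Big\{A\in\M^*:\limsup_{k\to\infty}
\frac{r_k^{-m/n}}{\max(q_k^\beta,e^{\alpha k})}>0\Big\}.
\]

\begin{lemma}\label{l.W}
Put $\zeta\coloneqq(2+\log(4C_1\alpha))/\alpha$. If $\zeta\le1$, then
\[
\dimH W(\beta,\alpha)\le\delta(\beta)+\frac{m\beta}{m+n\beta}\,\zeta.
\]
\end{lemma}

\begin{proof}
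Adding an integer matrix to $A$ does not change $q_k$ or $r_k$. So it suffices to fix
$c>0$ and to treat those $A\in\mathcal I$ for which the upper limit exceeds $c$.
Constants in this proof may depend on $c$, $\alpha$ and $\beta$.

For infinitely many $k$, such a matrix lies in a set $I_k(Q_1,\dots,Q_k;\rho)$ with
dyadic parameters $1\le Q_1\le\dots\le Q_k$ and $\rho\le1$, where
$y\coloneqq\rho^{-m/n}$ satisfies
\begin{equation}\label{e.y}
y\gg Q_k^\beta\qquad\text{and}\qquad y\gg e^{\alpha k}.
\end{equation}
Write the claimed bound as $m(n-1)+\xi$. Then $\xi\le m$ and
$n\xi/m-(m-\xi)/\beta=\zeta$. For the cover in Proposition~\ref{p.cover}, the sum of the
radii to the power $m(n-1)+\xi$ is at most
\[
C_1^{k+1}Q_k^{m-\xi}y^{-n\xi/m}\ll C_1^k\,y^{-\zeta}
\ll C_1^k\,e^{-(\alpha\zeta-2)k}\,Q_k^{-1/\alpha}y^{-1/\alpha}.
\]
The sum of $y^{-1/\alpha}$ over $\rho$ is finite. Moreover,
\[
\sum_{Q_1\le\dots\le Q_k}Q_k^{-1/\alpha}=(1-2^{-1/\alpha})^{-k}\le(2\alpha)^k.
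\]
By the choice of $\zeta$, all the sets of level $k$ together contribute $\ll2^{-k}$.
The radii tend to zero by \eqref{e.y}. Hence the Hausdorff measure of dimension
$m(n-1)+\xi$ vanishes.
\end{proof}

For $1\le\beta\le\infty$, let $\Gamma(\beta)$ be the set of $A\in\M^*$ such that, along
some sequence of indices $k\to\infty$,
\[
S_{k+1}/k\to\infty\qquad\text{and}\qquad\liminf S_{k+1}/S_k\ge\beta.
\]
Since $S_k$ increases, $\Gamma(1)$ is the set where $\limsup_kS_k/k=\infty$.

\begin{cor}\label{c.Gamma}
For $1\le\beta\le\infty$, we have $\dimH\Gamma(\beta)\le\delta(\beta)$.
\end{cor}

\begin{proof}
Let $\beta'=1$ or $1<\beta'<\beta$. By \eqref{e.sandwich},
$\Gamma(\beta)\subset W(\beta',\alpha)$ for every $\alpha$. In Lemma~\ref{l.W}, let
$\alpha\to\infty$ and then $\beta'\to\beta$.
\end{proof}

\subsection{A tree of best approximations}
Fix a sequence $\epsilon_0\ge\epsilon_1\ge\epsilon_2\ge\cdots>0$. A \emph{node} of level
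$k$ is a triple $(A_k,\tau_k,z_k)\in\M\times\R\times\Z^d$. Its marked lattice is
$g_{\tau_k}u_{A_k}(\Z^d,z_k)$. Its ball is
$\Delta_k\coloneqq\mathbb B(A_k,\frac13e^{-\sigma\tau_k})$, where $\mathbb B$ denotes a
closed ball in $\M$. The root is $(0,0,(0,\bq_0))$, and its marked lattice is
$\epsilon_1$-regular.

Given a node of level $k$ and a \emph{step} $\ell_k\ge M(\epsilon_{k+1})$, apply
Lemma~\ref{l.lower} to its marked lattice, with $\epsilon=\epsilon_{k+1}$ and
$\varsigma=(-1)^{k+1}$. Each $B\in\mathcal F$ defines a \emph{child} by
\[
A_{k+1}\coloneqq A_k+e^{-\sigma\tau_k}B,\qquad\tau_{k+1}\coloneqq\tau_k+\ell_k,\qquad
g_{\tau_{k+1}}u_{A_{k+1}}z_{k+1}=v'.
\]
By \eqref{e.renorm}, $g_{\tau_{k+1}}u_{A_{k+1}}(\Z^d,z_k,z_{k+1})$ is an
$\epsilon_{k+1}$-frame. So the construction can be continued. The balls of these
children are disjoint and lie in $\mathbb B(A_k,\frac15e^{-\sigma\tau_k})$. In
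particular,
\begin{equation}\label{e.inner}
\mathbb B\big(A,\tfrac18e^{-\sigma\tau_k}\big)\subset\Delta_k
\qquad\text{for all }A\in\Delta_{k+1}.
\end{equation}

Let $A$ lie in the ball of a node of level $j\ge1$. Along the branch leading to this
node, write $u_Az_i=(\by_i,\bq_i)$. The triple $g_{\tau_j}u_A(\Z^d,z_{j-1},z_j)$ is the
image of an $\epsilon_j$-frame under some $u_B$ with $\|B\|\le\frac13$. Hence
\begin{equation}\label{e.dirs}
\begin{gathered}
\by_{j-1}=(-1)^j\epsilon_je^{-\tau_j/m}\big(\be+O(\epsilon_j)\big),\qquad
\bq_j=\epsilon_je^{\tau_j/n}\big(\bff+O(\epsilon_j)\big),\\
|\bq_{j-1}|\ll\epsilon_j|\bq_j|.
\end{gathered}
\end{equation}
Moreover, $\|g_{\tau_j}u_Az\|>\frac12$ for all $z\in\Z^d\setminus(\Z z_{j-1}+\Z z_j)$.

The alternating signs ensure that the tree misses no best approximation.

\begin{lemma}\label{l.exact}
Let $A$ lie in the ball of a node of level $k+1$, where $k\ge1$. Then the first $k$
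jumps of $\Psi_A$ are $|\bq_1|,\dots,|\bq_k|$, and $\Psi_A(|\bq_j|)=|\by_j|>0$ for
$0\le j\le k$. In particular, for $1\le j\le k$,
\begin{equation}\label{e.exact}
q_j(A)=\big(1+O(\epsilon_j)\big)\,\epsilon_j|\bff|\,e^{\tau_j/n}
\qquad\text{and}\qquad\theta_j(A)\asymp\epsilon_j.
\end{equation}
\end{lemma}

\begin{proof}
Fix $1\le j\le k$. By \eqref{e.dirs} at the levels $j$ and $j+1$, we have
$|\bq_{j-1}|\le\frac13|\bq_j|$ and $0<|\by_j|\le\frac13|\by_{j-1}|$. Let $z\in\Z^d$ be
nonzero, and suppose that $u_Az=(\by,\bq)$ satisfies
\[
|\by|\le|\by_{j-1}|\qquad\text{and}\qquad|\bq|\le|\bq_j|.
\]
We claim that $z=\pm z_{j-1}$ or $z=\pm z_j$.

Since $\|g_{\tau_j}u_Az\|\ll\epsilon_j$, we have $z=iz_{j-1}+i'z_j$ with $i,i'\in\Z$.
The two inequalities give $|i|\le1+|i'|/3$ and $|i'|\le1+|i|/3$. Hence $|i|,|i'|\le1$,
and it remains to exclude $z_{j-1}\pm z_j$.

In any normed space, let $\mathbf a,\mathbf b\ne0$, and put
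$\hat{\mathbf a}=\mathbf a/|\mathbf a|$ and $\hat{\mathbf b}=\mathbf b/|\mathbf b|$. If
$|\hat{\mathbf a}-\hat{\mathbf b}|<1$, then
\[
|\mathbf a+\mathbf b|
=\big|(|\mathbf a|+|\mathbf b|)\hat{\mathbf a}
+|\mathbf b|(\hat{\mathbf b}-\hat{\mathbf a})\big|>|\mathbf a|.
\]
By \eqref{e.dirs} and the choice of $\bff$, this applies to the pairs
$(\bq_j,\bq_{j-1})$ and $(\by_{j-1},-\by_j)$. Thus $|\bq_j+\bq_{j-1}|>|\bq_j|$ and
$|\by_{j-1}-\by_j|>|\by_{j-1}|$. The claim follows.

Therefore $\Psi_A=|\by_{j-1}|$ on $[|\bq_{j-1}|,|\bq_j|)$, and
$\Psi_A(|\bq_j|)=|\by_j|$. Since $|\bq_0|=q_0$, this proves the lemma.
\end{proof}

Each infinite branch of the tree determines one matrix. By Lemma~\ref{l.exact}, this
matrix belongs to $\M^*$ and satisfies \eqref{e.exact} for all $j\ge1$.

\subsection{Proof of Theorem \ref{t.C}}
On $I_k(Q_1,\dots,Q_k)$ we have $r_{k-1}\ll Q_k^{-n/m}$, because $\theta_k\ll1$. By
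Proposition~\ref{p.cover},
\[
\Leb\big(I_{k-1}(Q_1,\dots,Q_{k-1};\rho)\big)\ll C_1^k\rho^m.
\]
Summing over dyadic $\rho\ll Q_k^{-n/m}$ gives the upper bound.

For the lower bound, take $\epsilon_j=\epsilon_0$ for all $j$, and put
$M\coloneqq M(\epsilon_0)$ and $K\coloneqq e^M$. Define the times by
\[
\epsilon_0|\bff|e^{\tau_j/n}=\tfrac32Q_j\quad(1\le j\le k),\qquad\tau_{k+1}=\tau_k+M.
\]
All steps are at least $M$. There are at least $M^{-k-1}e^{(d-1)\tau_{k+1}}$ nodes of
level $k+1$. Their balls are disjoint and have volume $\asymp e^{-d\tau_{k+1}}$. By
\eqref{e.exact}, they lie in $I_k(Q_1,\dots,Q_k)$, up to a null set. Since
$e^{-\tau_{k+1}}\asymp Q_k^{-n}$, the lower bound follows. \qed

\subsection{Proof of Theorem \ref{t.D}}
We have $\log Q_k/k\to\infty$. So the set in Theorem~\ref{t.D} lies in $\Gamma(\beta)$
for the choice $S_k=\log q_k$, and Corollary~\ref{c.Gamma} gives the upper bound. The
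rest of the theorem is contained in the following proposition.

\begin{proposition}\label{p.Cantor}
Let $(Q_k)$ and $\beta$ be as in Theorem~\ref{t.D}. There is a nonempty compact set
$\mathcal E\subset\M^*$ with $\dimH\mathcal E\ge\delta(\beta)$, on which
\[
q_k\sim Q_k,\qquad\theta_k\to0,\qquad\log\theta_k=o(\log Q_k).
\]
In particular, every $A\in\mathcal E$ is singular and satisfies $S_k(A)\sim\log Q_k$.
\end{proposition}

\begin{proof}
After changing finitely many terms, we may assume that $Q_0=1$ and that
$\log(Q_{k+1}/Q_k)\ge M(\epsilon_0)$ for all $k\ge0$. Let $\epsilon_k$ decrease to zero
so slowly that
\[
M(\epsilon_{k+1}),\ M(\epsilon_{k+2})\le\log(Q_{k+1}/Q_k)\qquad(k\ge0).
\]
For $k\ge1$, define $\tau_k$ by $\epsilon_k|\bff|e^{\tau_k/n}=Q_k$. The steps satisfy
$\ell_k\ge\log(Q_{k+1}/Q_k)$. So they are admissible and tend to infinity. Moreover,
\begin{equation}\label{e.small}
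\log\frac1{\epsilon_k}\le\sum_{j=1}^{k+1}\log M(\epsilon_j)
\le2\sum_{j<k}\log\ell_j=o(\tau_k).
\end{equation}
Hence $\tau_k\sim n\log Q_k$. Let $\mathcal E$ be the limit set of the tree. The three
stated properties follow from \eqref{e.exact} and \eqref{e.small}.

Let $\nu$ be the probability measure on $\mathcal E$ that divides the mass of each node
equally among its children. Let $A\in\mathcal E$, and write a small radius as
$r=\frac18e^{-\sigma(\tau_k+u)}$ with $0\le u<\ell_k$. By \eqref{e.inner},
$\mathbb B(A,r)$ lies in the ball of one node of level $k$. The children whose balls
meet $\mathbb B(A,r)$ come from points of $\mathcal F$ in a ball of radius
$e^{-\sigma u}$. Put $s_k\coloneqq n\ell_k/d$. By Lemma~\ref{l.lower}(b),(c) and
\eqref{e.small},
\[
-\log\nu(\mathbb B(A,r))\ge(d-1)\tau_k+\sigma m(n-1)u+\sigma m(u-s_k)_+-o(\tau_k),
\]
where $y_+\coloneqq\max(y,0)$. Since $(d-1)/\sigma=m(n-1)+m^2/d$, this gives
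\[
\frac{\log\nu(\mathbb B(A,r))}{\log r}\ge
m(n-1)+\frac{m^2\tau_k/d+m(u-s_k)_+}{\tau_k+u}-o(1).
\]
The last fraction decreases for $u\le s_k$ and increases for $u\ge s_k$. Its minimum is
$m^2/(m+n\tau_{k+1}/\tau_k)$. So the lower local dimension of $\nu$ is at least
$\delta(\beta)$ at every point of $\mathcal E$. The mass distribution principle
\cite[Proposition 4.9]{Fal} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p.infinity}}
The set $J(\infty)$ lies in $\Gamma(1)$, and it contains the set $\mathcal E$ of
Proposition~\ref{p.Cantor} for $Q_k=k!$. Hence $L(\infty)=\delta(1)$.

Let $\alpha$ be large and finite. By \eqref{e.sandwich},
$J(\alpha)\subset W(1,\alpha-1)$. So Lemma~\ref{l.W} gives the upper bound for
$L(\alpha)$.

For the lower bound, take $\epsilon_k=\epsilon_0$ for all $k$, and put
$M\coloneqq M(\epsilon_0)$. At each node, we now use all the steps in
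\[
\mathcal L\coloneqq\{n\alpha+2mi:\ i\in\Z,\ |i|\le\alpha/(4m)\}.
\]
They are admissible when $\alpha\ge2M$. Children with different steps have disjoint
balls. Indeed, by \eqref{e.dirs}, on the ball of a child with step $\ell$ we have
$\|(u_Az_k)^+\|=(1+O(\epsilon_0))\epsilon_0e^{-(\tau_k+\ell)/m}$.

Define a measure $\nu$ by choosing at each node first a step and then a child, both
uniformly. The steps are independent and have mean $n\alpha$. So
$\tau_k/k\to n\alpha$ almost surely. By \eqref{e.exact} and \eqref{e.sandwich},
$S_k=\tau_k/n+O(1)$. Hence $\nu(J(\alpha))=1$.

By \eqref{e.inner} and Lemma~\ref{l.lower}(b),
\[
\nu\big(\mathbb B(A,\tfrac18e^{-\sigma\tau_k})\big)
\le(4mM/\alpha)^k\,e^{-(d-1)\tau_k}.
\]
The steps are bounded. So, almost everywhere, the lower local dimension of $\nu$ is at
least
\[
\frac{d-1}\sigma+\frac{\log\alpha-\log(4mM)}{\sigma n\alpha}
=\delta(1)+\frac md\cdot\frac{\log\alpha}\alpha-O\Big(\frac1\alpha\Big).
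\]
The mass distribution principle gives the lower bound. \qed

\section{Proof of Theorem \ref{t.A}}\label{s.A}

\subsection{Case $\alpha=0$}
If $A\in\M^*\setminus\Gamma(1)$, then $S_k/k$ is bounded, and so $A\in J_\psi(0)$. By
Corollary~\ref{c.Gamma}, the complement of $J_\psi(0)$ has dimension at most
$\delta(1)<mn$. Hence it is Lebesgue null.

\subsection{Case $0<\alpha<\infty$}
\begin{lemma}\label{l.realize}
Let $(T_k)$ be positive and nondecreasing, with $T_k/k\to\infty$. Put
$\beta\coloneqq\limsup_kT_{k+1}/T_k$. Then $\{A\in\M^*:S_k(A)\sim T_k\}$ is nonempty and
has Hausdorff dimension $\delta(\beta)$.
\end{lemma}

\begin{proof}
The set lies in $\Gamma(\beta)$, which gives the upper bound. For the lower bound, put
$c_k\coloneqq\inf_{j\ge k}T_j/j$. This sequence is nondecreasing and tends to infinity.
Define $\log Q_k\coloneqq T_k+k\sqrt{c_k}$. Then
\[
\log(Q_{k+1}/Q_k)\ge\sqrt{c_k}\to\infty\qquad\text{and}\qquad\log Q_k\sim T_k.
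\]
Now apply Proposition~\ref{p.Cantor}.
\end{proof}

If $A\in J_\psi(\alpha)$, then $\psi$ is equivalent to the increasing sequence
$S_k(A)/\alpha$. Conversely, suppose that $\psi$ is equivalent to a nondecreasing
function $\varphi$. Then $\beta_\varphi=\beta_\psi$, and Lemma~\ref{l.realize} with
$T_k=\alpha\varphi(k)$ proves part (ii).

\subsection{Case $\alpha=\infty$}
We have $J_\psi(\infty)=\underline J_\psi(\infty)$. So part (iii) is a case of
Theorem~\ref{t.B}(ii), whose proof in Section~\ref{s.B} does not use it. \qed

\medskip
We close this section with two corollaries. The first extends Good's theorem.

\begin{cor}\label{c.Good}
\[
\dimH\Big\{A\in\M^*:\frac{q_{k+1}(A)}{q_k(A)}\to\infty\Big\}=mn-\frac{mn}{m+n}.
\]
\end{cor}

\begin{proof}
The set lies in $\Gamma(1)$, and it contains the set of Theorem~\ref{t.D} for $Q_k=k!$.
\end{proof}

The \emph{exponent of approximation} of $A\in\M^*$ is
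$\omega(A)\coloneqq\limsup_k\log(1/r_k)/\log q_k$. For $w\ge n/m$, the matrices with
$\omega(A)\ge w$ form a set of dimension $m(n-1)+\frac{m+n}{1+w}$; see \cite{BD}. Among
the singular matrices, the numerator $m+n$ drops to $m$.

\begin{cor}\label{c.Jarnik}
For $n/m\le w<\infty$,
\[
\dimH\{A\in\M^*:A\text{ is singular and }\omega(A)=w\}=m(n-1)+\frac m{1+w}.
\]
\end{cor}

\begin{proof}
The right side is $\delta(mw/n)$. The lower bound follows from
Proposition~\ref{p.Cantor}, applied to a sequence with $Q_{k+1}/Q_k\to\infty$ and
$\log Q_{k+1}/\log Q_k\to mw/n$.

For the upper bound, we use the covering theorem \cite[Theorem 1.5]{KKLM}. In our
normalization of time, it gives the following. For each $\eta\in(0,\frac12)$ there are
$\tau>0$ and a compact set $\mathcal K$ of lattices such that, for every bounded
$\mathcal B\subset\M$ and all $N\in\N$,
\begin{equation}\label{e.KKLM}
\Leb\big\{A\in\mathcal B:\#\{1\le j\le N:g_{j\tau}\Lambda_A\in\mathcal K\}\le\eta N\big\}
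\ll_{\eta,\mathcal B}e^{-(1-2\eta)\tau N}.
\end{equation}

Put $\chi\coloneqq\frac1n-\frac\sigma{1+w}\ge0$, and let $\chi'=0$ or $0<\chi'<\chi$. Let
$c>0$ be small in terms of $\mathcal K$. For $t\in\N$, let $Z_t$ be the set of
$A\in\mathcal I$ with
\[
\lambda_1(g_t\Lambda_A)\le ce^{-\chi't}\qquad\text{and}\qquad
\lambda_1(g_s\Lambda_A)\le c\quad\text{for }\sqrt t\le s\le t.
\]
Let $A\in\mathcal I$ be singular with $\omega(A)=w$. Then
$\lambda_1(g_s\Lambda_A)\to0$ by \cite[Theorem 2.14]{Dani}. Also
$\lambda_1(g_{b_k}\Lambda_A)\ll q_ke^{-b_k/n}$, and
$\liminf_k(\log q_k)/b_k=\sigma/(1+w)$. So $A\in Z_t$ for infinitely many $t$.

If $A'$ is within $e^{-\sigma t}$ of $Z_t$, then $g_s\Lambda_{A'}\notin\mathcal K$ for
$\sqrt t\le s\le(1+m\chi')t$. This follows from \eqref{e.renorm} and the fact that $g_s$
expands lengths by at most $e^{s/m}$. So \eqref{e.KKLM} bounds the volume of this
neighborhood of $Z_t$. Consequently, $Z_t$ is covered by
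$\ll_\eta e^{dt-(1-2\eta)(1+m\chi')t}$ balls of radius $e^{-\sigma t}$. Letting
$\eta\to0$ and $\chi'\to\chi$, we bound the dimension by
\[
\frac{d-1-m\chi}\sigma=m(n-1)+\frac m{1+w}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t.B}}\label{s.B}

Part (i) follows from Theorem~\ref{t.A}(i), since both sets contain $J_\psi(0)$. From now
on, $0<\alpha\le\infty$.

\subsection{Upper bound}
\begin{lemma}\label{l.Luczak}
For $1\le c\le\infty$,
\[
\dimH\Big\{A\in\Gamma(1):\limsup_{k\to\infty}S_k^{1/k}\ge c\Big\}\le\delta(c).
\]
\end{lemma}

\begin{proof}
For $c=1$, this is Corollary~\ref{c.Gamma}. Let $1<c'<c$, and let $A$ belong to the set.
The sequence $S_k/(c')^k$ is unbounded. So, for infinitely many $k$, its $(k+1)$st term
exceeds both $1$ and its $k$th term. For these $k$,
\[
S_{k+1}\ge\max\big(c'S_k,(c')^{k+1}\big).
\]
Hence $A\in\Gamma(c')$. Apply Corollary~\ref{c.Gamma}, and let $c'\to c$.
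\end{proof}

If $A\in\overline J_\psi(\alpha)$, then $S_k/\psi(k)$ is bounded away from zero along a
subsequence. So $A\in\Gamma(1)$ and $\limsup_kS_k^{1/k}\ge b_\psi$. If
$A\in\underline J_\psi(\alpha)$, then $S_k/\psi(k)$ is bounded away from zero for all
large $k$. So $A\in\Gamma(1)$ and $\limsup_kS_k^{1/k}\ge B_\psi$. By
Lemma~\ref{l.Luczak},
\[
\overline F_\psi(\alpha)\le\delta(b_\psi)\qquad\text{and}\qquad
\underline F_\psi(\alpha)\le\delta(B_\psi).
\]

\subsection{Lower bound}
Replace $\psi(k)$ by $\alpha\psi(k)$ if $\alpha<\infty$, and by $k\psi(k)$ if
$\alpha=\infty$. This does not change $b_\psi$ or $B_\psi$, and it reduces the problem
to $\alpha=1$. In both cases below, we construct a sequence $(T_k)$ to which
Lemma~\ref{l.realize} applies.

\subsubsection{The set $\overline J_\psi(1)$}
Suppose that $b_\psi<c<\infty$, and put
\[
T_k\coloneqq\min_{j\ge1}\psi(j)\,c^{(k-j)_+}.
\]
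The minimum is attained at some $j=j(k)$, because $\psi(j)\to\infty$. Clearly
$T_k\le\psi(k)$ and $T_k\le T_{k+1}\le cT_k$. Treating $j\ge k/2$ and $j<k/2$ separately,
we get
\[
T_k\ge\min\Big(\min_{j\ge k/2}\psi(j),\ c^{k/2}\min_j\psi(j)\Big).
\]
So $T_k/k\to\infty$.

Since $(k-i)_+\le(k-j)_++(j-i)_+$, we have $T_j=\psi(j)$ for $j=j(k)$. The indices
$j(k)$ are unbounded. Otherwise $\psi(k)c^{-k}\ge T_kc^{-k}$ would be bounded away from
zero, contrary to $c>b_\psi$. Hence $\limsup_kT_k/\psi(k)=1$. Lemma~\ref{l.realize} gives
$\overline F_\psi(1)\ge\delta(c)$, and we let $c\to b_\psi$.

If $b_\psi=\infty$, take $T_k\coloneqq\min_{j\ge k}\psi(j)$. This sequence is
nondecreasing, $T_k/k\to\infty$, and $\limsup_kT_k/\psi(k)=1$. So
$\overline F_\psi(1)\ge\delta(\infty)$.

\subsubsection{The set $\underline J_\psi(1)$}
Suppose that $B_\psi<c<\infty$, and put
\[
T_k\coloneqq\max_{j\ge1}\psi(j)\,c^{-(j-k)_+}.
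\]
The maximum is attained at some $j=j(k)$, because $\psi(j)c^{-j}\to0$. We have
$T_k\ge\psi(k)$ and $T_k\le T_{k+1}\le cT_k$. As before, $T_j=\psi(j)$ for $j=j(k)$. Also
$j(k)\to\infty$, since $\psi(j(k))\ge\psi(k)$. Hence $\liminf_kT_k/\psi(k)=1$.
Lemma~\ref{l.realize} gives $\underline F_\psi(1)\ge\delta(c)$, and we let $c\to B_\psi$.

If $B_\psi=\infty$, the sequence $T_k\coloneqq\max_{j\le k}\psi(j)$ gives
$\underline F_\psi(1)\ge\delta(\infty)$ in the same way. This completes the proof of
Theorem~\ref{t.B}. \qed

\medskip
Finally, we obtain {\L}uczak's theorem in every dimension.

\begin{cor}\label{c.Luczak}
Let $b,c>1$. The set of $A\in\M^*$ with $q_{k+1}(A)/q_k(A)\ge b^{c^k}$ for infinitely
many $k$ has Hausdorff dimension
\[
m(n-1)+\frac{m^2}{m+nc}.
\]
The same holds if the inequality is required for all large $k$.
\end{cor}

\begin{proof}
The upper bound is Lemma~\ref{l.Luczak} with $S_k=\log q_k$. The lower bound is
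Theorem~\ref{t.D} with $Q_{k+1}/Q_k=2b^{c^k}$.
\end{proof}

\end{document}
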